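\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cupp}{\smile}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cat}{cat}
\newcommand{\sect}[2]{\par\bigskip\centerline{#1. \emph{#2}}\nopagebreak\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{note}{\par\medskip\noindent\textbf{Note.}\ }{\par\medskip}

\title[Permutation products and hyperspaces of curves]
{Embedding compacta into permutation products and hyperspaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Embeddings, curves, permutation products, hyperspaces, cohomology ring}

\begin{document}

\begin{abstract}
Koyama, Krasinkiewicz and Spie\.z proved that a compactum $X$ with $H^n(X)\ne0$
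lying in the $n$th Cartesian or symmetric power of a curve $Y$ admits an
algebraically essential map into the $n$-torus. We determine how far this theorem
extends to other quotients of $Y^n$.

We prove it for $Y^n/G$, where $G$ is any permutation group, with a torus of
explicit dimension $r(G)\ge1$, and we show that $r(G)$ is best possible for
every $G$. Among all natural quotients of $Y^n$ of degree $n$, the $n$-torus can
be kept exactly for products of symmetric products. A closed $n$-manifold in the
$n$th symmetric product of a graph attains the bound $\rank H^1=n$ only if it is
a torus. For the hyperspace $F_n$ of sets of at most $n$ points the situation is
reversed: if $n\ge3$, then \emph{every} compact $n$-dimensional polyhedron embeds
in $F_n(\Gamma)$ for some graph $\Gamma$. In particular the $n$-sphere does,
which solves a problem of the three authors. We deduce a complete list of the
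closed $n$-manifolds embeddable in $F_n$ of a graph.
\end{abstract}

\maketitle

\centerline{\textbf{Contents}}
{\small
\begin{itemize}
\item[1.] Introduction
\item[2.] Permutation products of curves and the first cohomology
\item[3.] Closed manifolds in symmetric products of graphs
\item[4.] Embedding polyhedra into hyperspaces of graphs
\end{itemize}}

\section{Introduction}

We begin with some conventions. A \emph{compactum} is a compact metric space, and
a \emph{curve} is a connected compactum of dimension one. Polyhedra are compact.
A \emph{graph} is a $1$-dimensional polyhedron. It need not be connected, but it
can always be enlarged to a connected one. Closed manifolds are connected. The
interior of an arc, a ball or another manifold $M$ is written $\mathring M$. The
symbols $\Sb^n$ and $\T^n$ stand for the $n$-sphere and the $n$-torus, and $N_g$
for the closed non-orientable surface of genus $g$.

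Cohomology is \v Cech cohomology, with integer coefficients unless others are
shown. We write $\cat X\le k$ if $X$ is covered by $k$ closed sets contractible
in $X$. For a subgroup $G$ of the symmetric group $\Sym_n$, the orbit space
$Y^n/G$ is called a \emph{permutation product} of $Y$. The case $G=\Sym_n$ is the
\emph{symmetric product} $SP^n(Y)$. The \emph{hyperspace} $F_n(Y)$ consists of
the non-empty subsets of $Y$ with at most $n$ points. It is also a quotient of
$Y^n$, and $F_2(Y)=SP^2(Y)$.

By a theorem of Nagata \cite{Na}, an $n$-dimensional metric space, $n\ge 2$,
embeds in a product of $n+1$ spaces of dimension one. Borsuk \cite{Bo} showed
that $n$ factors are not enough.

\begin{stmt}{Theorem 1.1 (Borsuk)}
For $n\ge2$, no product of $n$ curves contains a copy of $\Sb^n$.
\end{stmt}

Further obstructions were found by Kuperberg \cite{Ku}, Cauty \cite{C}, and Dydak
and Koyama \cite{D-K}. Our starting point is the following result
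\cite[Theorems 1.6 and 4E.1]{K-K-S1}.

\begin{stmt}{Theorem 1.2 (Koyama, Krasinkiewicz, Spie\.z)}
Let $Y$ be a curve, and let $\Phi$ be either $Y^n$ or $SP^n(Y)$. If
$f:X\to\Phi$ is a map of a compactum with $H^n(f)\ne0$, then there is a map
$g:\Phi\to\T^n$ with $H^n(g\circ f)\neq0$. Hence $\rank H^1(X)\ge n$ and
$\cat X>n$.
\end{stmt}

The hypothesis holds for every embedding of a compactum with $H^n(X)\neq0$,
because $\dim\Phi\le n$. For Cartesian products the same authors proved that a
closed $n$-manifold with $\rank H^1\le n+1$ must be a torus
\cite[Corollary 5D.8]{K-K-S1}; see also \cite{K-K-S2}. Later, Krasinkiewicz and
Spie\.z \cite{K-S} extended Theorem 1.1 to suspensions, and Melikhov and Zaj\c ac
\cite{M-Z} characterized the $n$-polyhedra that PL embed in products of $n$ trees.

Less is known about other quotients of $Y^n$. Problem 6G.1 of \cite{K-K-S1} asks
whether $N_3$, $N_4$ and $N_5$ embed in the second symmetric product of a graph.
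For hyperspaces, the case of the circle is settled in \cite{Bt}, \cite{Wu} and
\cite{Ch-K}.

\begin{stmt}{Theorem 1.3 (Bott; Wu; Chinen, Koyama)}
The space $F_3(\Sb^1)$ is a $3$-sphere. For $n\ge4$, the space $F_n(\Sb^1)$
contains no $n$-sphere.
\end{stmt}

Problem 1.6 of \cite{K-K-S1} asks whether $\Sb^n$, $n\ge4$, embeds in $F_n(Y)$
for some other curve $Y$. A negative answer would carry the chief consequence of
Theorem 1.2 over to these hyperspaces.

\medskip\centerline{*\qquad*\qquad*}\medskip

We now describe our results. Let $G\le\Sym_n$. Call two indices $i,j$ equivalent
if $i=j$ or the transposition $(i\,j)$ belongs to $G$. The equivalence classes
will be called \emph{blocks}. The group $G$ permutes the blocks. Choose one block
from each orbit, and let
\[
r(G)=\text{the total number of elements in the chosen blocks}.
\]
Then $1\le r(G)\le n$, and $r(G)=n$ if and only if $G$ is generated by
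transpositions. For example, a group without transpositions has $r(G)$ equal to
its number of orbits, and $r(\Sym_k\wr\Sym_l)=k$ for $k\ge2$.

\begin{stmt}{Theorem 1.4 {\normalfont(cf.\ Theorems 2B.1 and 2B.2)}}
Let $Y$ be a curve, $G\le\Sym_n$ and $r=r(G)$. If $f:X\to Y^n/G$ is a map of a
compactum with $H^n(f)\ne0$, then there is a map $g:Y^n/G\to\T^r$ with
$H^r(g\circ f)\ne0$. Hence $\rank H^1(X)\ge r$ and $\cat X>r$. For every $G$ the
rank bound is attained by an embedded polyhedron.
\end{stmt}

Theorem 1.2 consists of the cases $G=1$ and $G=\Sym_n$. Since $r(G)\geq1$, no
permutation product $Y^n/G$ of a curve contains $\Sb^n$, $n\ge2$. One may also
make identifications in $Y^n$ that do not come from a group, as in $F_n(Y)$. The
resulting \emph{natural quotients} are defined in section 2C.

\begin{stmt}{Theorem 1.5 {\normalfont(cf.\ Theorem 2C.1)}}
Theorem 1.2 is true for a natural quotient of degree $n$ if and only if that
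quotient is a product $SP^{m_1}\times\dots\times SP^{m_k}$ of symmetric products.
\end{stmt}

Chapter 3 treats the case of equality in Theorem 1.2 for symmetric products. Here
our proof covers graphs but not arbitrary curves.

\begin{stmt}{Theorem 1.6 {\normalfont(cf.\ Theorem 3A.1 and section 3B)}}
Let $M$ be a closed $n$-manifold in $SP^n(\Gamma)$, where $\Gamma$ is a graph.
Then either $M$ is an $n$-torus, or $\rank H^1(M)\ge n+1$. The value $n+1$ occurs
for each $n\ge2$.
\end{stmt}

Our principal result concerns hyperspaces. For $n\ge3$ and a connected graph
$\Gamma$, the space $F_n(\Gamma)$ is simply connected (see \cite{Ka-S}), so the
proof of Theorem 1.2 cannot work there. This leaves room for other obstructions,
such as the one in Theorem 1.3. We show that for polyhedra there are none.

\begin{stmt}{Theorem 1.7 {\normalfont(cf.\ Theorem 4D.2)}}
Let $n\ge3$. Every polyhedron of dimension at most $n$ embeds in $F_n(\Gamma)$
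for some connected graph $\Gamma$.
\end{stmt}

So Problem 1.6 of \cite{K-K-S1} has an affirmative answer. Since the Menger curve
$\mu$ contains all graphs, the $n$-dimensional space $F_n(\mu)$ contains all
$n$-dimensional polyhedra. The theorem fails for $n=2$, and it fails for general
$n$-dimensional compacta (see section 4D). Together with Chapter 3, it gives a
classification which also settles Problem 6G.1 of \cite{K-K-S1}.

\begin{stmt}{Corollary 1.8 {\normalfont(cf.\ Corollary 4D.3)}}
A closed $n$-manifold embeds in $F_n(\Gamma)$ for some graph $\Gamma$ if and only
if it is triangulable and is none of the surfaces $\Sb^2$, $N_1$, $N_2$, $N_3$.
\end{stmt}

\medskip\centerline{\textbf{Problems to Chapter 1}}

\begin{stmt}{Problem 1.1}
Does Theorem 1.6 hold for every curve in place of $\Gamma$?
\end{stmt}

\begin{stmt}{Problem 1.2}
Which compacta embed in $F_n(\mu)$, $n\ge3$? Can a non-triangulable closed
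$n$-manifold be one of them?
\end{stmt}

\section{Permutation products of curves and the first cohomology}

In section 2A we find generators of $H^n(Y^n/G)$. For this we divide first by the
transpositions in $G$, and then handle the rest of the group by the classical
transfer. Section 2B contains the resulting bound and the examples that attain it.
In section 2C the same examples are applied to general natural quotients.

\sect{2A}{The top cohomology of a permutation product}

Fix $G\le\Sym_n$. Number its blocks $B_1,\dots,B_k$ so that $B_1,\dots,B_s$
represent the orbits, and put $m_i=|B_i|$. Thus $r=r(G)=m_1+\dots+m_s$.

The transpositions in $G$ generate a normal subgroup $R$, which is the product of
the symmetric groups of the blocks. Let $\Lambda$ be the subgroup of those elements
of $G$ that are increasing on every block. Each element of $G$ is uniquely a product
$\lambda\rho$ with $\lambda\in\Lambda$ and $\rho\in R$. Therefore
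\[
Y^n/G=P/\Lambda,\qquad\text{where }P=Y^n/R=SP^{m_1}(Y)\times\dots\times SP^{m_k}(Y),
\]
and $\Lambda$ permutes the factors of $P$ as it permutes the blocks.

As in \cite{K-K-S1}, we use Ong's theorem \cite{On}: the $m$th symmetric product
of a bouquet of $q$ circles is homotopy equivalent to the $m$-skeleton of $\T^q$
with its product cell structure. It implies that, for a connected graph $Y$, the
group $H^m(SP^m(Y))$ is generated by products of $m$ classes of degree one.

\begin{stmt}{Theorem 2A.1}
For every curve $Y$, the group $H^n(Y^n/G)$ is generated by the products
$a_1\cupp\dots\cupp a_r\cupp b$, where $a_i\in H^1(Y^n/G)$ and
$b\in H^{n-r}(Y^n/G)$.
\end{stmt}

\begin{proof}
A curve is an inverse limit of connected graphs, and the functor $Y\mapsto Y^n/G$
commutes with inverse limits of compacta. By continuity of cohomology we may assume
that $Y$ is a connected graph.

Take a $G$-invariant triangulation of $Y^n$ and subdivide it barycentrically twice.
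Then $P$ and $P/\Lambda$ are simplicial complexes, and the projection
$\pi:P\to P/\Lambda$ is simplicial and injective on each simplex. The simplices over
a given simplex form one $\Lambda$-orbit (see \cite[III.1]{Br}). Order the vertices
of $P/\Lambda$, and order each simplex of $P$ by means of $\pi$. For a cochain $c$
on $P$ put
\[
(\tau c)(\sigma)=\sum_{\lambda\in\Lambda}c(\lambda\tilde\sigma),
\]
where $\tilde\sigma$ is any simplex over $\sigma$. This is a cochain map, and the
formula for the simplicial cup product gives
\[
\tau(\pi^*a\cupp c)=a\cupp\tau c.\tag{1}
\]
An element of $\Lambda$ that preserves an $n$-simplex of $P$ fixes it pointwise.
Such a simplex contains the image of a point of $Y^n$ with distinct coordinates, so
the element is the identity. Thus $\tau$ sends the cochain dual to an $n$-simplex
$\tilde\sigma$ to the cochain dual to $\sigma$. All $n$-cochains are cocycles, so
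$\tau:H^n(P)\to H^n(P/\Lambda)$ is onto.

Let $p_i:P\to SP^{m_i}(Y)$ be the projections. By the K\"unneth formula and Ong's
theorem, $H^n(P)$ is generated by the classes
\[
\omega=p_1^*\omega_1\cupp\dots\cupp p_k^*\omega_k,\qquad
\omega_i=a_{i1}\cupp\dots\cupp a_{im_i},\quad a_{il}\in H^1(SP^{m_i}(Y)).
\]
It suffices to write $\tau\omega$ in the required form. Put
$c=\prod_{i>s}p_i^*\omega_i\in H^{n-r}(P)$. As $\dim SP^{m_i}(Y)=m_i$, we have
\[
p_i^*a\cupp c=0\qquad\text{for } i>s\text{ and } a\in H^1(SP^{m_i}(Y)).\tag{2}
\]

Let $j\le s$, and let $O_j$ be the set of those $i$ for which $B_i$ is in the orbit
of $B_j$. Represent $a_{jl}$ by a map $\varphi:SP^{m_j}(Y)\to\Sb^1$. The map
$z\mapsto\prod_{i\in O_j}\varphi(p_i(z))$ from $P$ to the group $\Sb^1$ is
$\Lambda$-invariant. So it defines a class $\bar a_{jl}\in H^1(P/\Lambda)$ with
$\pi^*\bar a_{jl}=\sum_{i\in O_j}p_i^*a_{jl}$.

Let $\bar a$ be the product of the $r$ classes $\bar a_{jl}$, $j\le s$, in
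lexicographic order. Every element of $O_j$ other than $j$ exceeds $s$. Hence (2)
gives $\pi^*\bar a\cupp c=\omega$, and (1) gives $\tau\omega=\bar a\cupp\tau c$.
\end{proof}

\sect{2B}{The bound and its sharpness}

\begin{stmt}{Theorem 2B.1}
Let $Y$ be a curve and let $f:X\to Y^n/G$ be a map of a compactum with
$H^n(f)\ne0$. Then there is $g:Y^n/G\to\T^r$ with $H^r(g\circ f)\ne0$. Moreover,
$\rank H^1(X)\ge r$ and $\cat X>r$. If $r<n$, then $\cat X>r+1$.
\end{stmt}

\begin{proof}
By Theorem 2A.1, some product $f^*a_1\cupp\dots\cupp f^*a_r\cupp f^*b$ is non-zero.
Take for $g$ the map whose coordinates represent $a_1,\dots,a_r$.

The group $H^1(X)$ is torsion free, so the classes $f^*a_i$ generate a free group.
Every class of degree one comes from $\Sb^1$ and therefore has square zero. If that
free group had rank less than $r$, the product of the $f^*a_i$ would vanish. The
estimates for $\cat X$ are the usual cup length bound \cite[Lemma 3B.1]{K-K-S1}.
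\end{proof}

\begin{stmt}{Theorem 2B.2}
There are a connected graph $Y$ and a connected polyhedron $X\subset Y^n/G$ with
$H^n(X)\ne0$ and $\rank H^1(X)=r$.
\end{stmt}

\begin{proof}
Let $Y$ contain disjoint circles $C_1,\dots,C_n$. Let $\ell(i)$ be the position of
$i$ in its block, counted in increasing order, and consider the torus
\[
T=C_{\ell(1)}\times\dots\times C_{\ell(n)}\subset Y^n.
\]
An element of $G$ sends some point of $T$ into $T$ if and only if it preserves
$\ell$, that is, if and only if it lies in $\Lambda$. So the image $X$ of $T$ in
$Y^n/G$ is $T/\Lambda$. Hence $H^1(X;\mathbb Q)=H^1(T;\mathbb Q)^\Lambda$. The
dimension of this space is the number of orbits of $\Lambda$ on $\{1,\dots,n\}$,
which is $r$.

The group $\Lambda$ contains no transposition. Thus each of its non-trivial elements
has at most $n-2$ cycles, and its fixed set in $T$ has dimension at most $n-2$. So
$X$ is an $n$-manifold off a subpolyhedron of dimension at most $n-2$. It follows
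that the sum of all $n$-simplices of $X$ is a cycle mod $2$. Therefore
$H^n(X)\otimes\Z_2=H^n(X;\Z_2)\ne0$.
\end{proof}

\sect{2C}{Natural quotients of the Cartesian power}

A \emph{natural quotient} is given by an equivalence relation $\sim$ on $Y^n$, for
every set $Y$, such that $u\sim v$ implies $\varphi^n(u)\sim\varphi^n(v)$ for every
function $\varphi:Y\to Y'$. We write $\Phi(Y)=Y^n/{\sim}$. If $Y$ is a compactum,
the relation is a finite union of continuous images of powers of $Y$, so $\Phi(Y)$
is a compactum.

We say that $\Phi$ has \emph{degree $n$} if a point with distinct coordinates is
equivalent only to rearrangements of itself. By naturality, the permutations that
occur here form a group $G$ independent of the point, and $\gamma u\sim u$ for all
$\gamma\in G$ and all $u$. Both $Y^n/G$ and $F_n(Y)$ are natural quotients of
degree $n$.

\begin{stmt}{Theorem 2C.1}
For a natural quotient $\Phi$ of degree $n$ the following are equivalent.
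\begin{itemize}
\item[(i)] For every curve $Y$ and every map $f:X\to\Phi(Y)$ of a compactum with
$H^n(f)\ne0$, there is $g:\Phi(Y)\to\T^n$ with $H^n(g\circ f)\ne0$.
\item[(ii)] The relation $\sim$ is the orbit relation of a group generated by
transpositions.
\end{itemize}
\end{stmt}

\begin{proof}
Theorem 2B.1 shows that (ii) implies (i). Assume (i). Let $G$ be the group of
$\Phi$, and take $Y$, $T$, $X$ from the proof of Theorem 2B.2. Let
$f:X\to\Phi(Y)$ be the restriction of the natural map $Y^n/G\to\Phi(Y)$.

Choose disjoint open arcs $U_i\subset C_{\ell(i)}$ that are open in $Y$. The open
cell $U=\prod U_i$ projects homeomorphically onto an open subset of $\Phi(Y)$. The
preimage of this subset under $f$ is the homeomorphic image of $U$ in $X$.
Collapsing the complement of $U$ gives a map $\Phi(Y)\to\Sb^n$ whose composition
with $f$ is non-zero on the mod $2$ fundamental cycle of $X$. Hence $H^n(f)\ne0$.

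Let $g$ be given by (i). As in Theorem 2B.1, we get $r(G)=\rank H^1(X)\ge n$.
Thus $G=R$ and $X=T$. The map $g\circ f:T\to\T^n$ has non-zero degree, so it is
injective on $H_1$.

Let the $i$th coordinate of $Y^n$ run once around $C_1$ while the others stay fixed,
and let $w_i\in H_1(\T^n)$ be the image of this loop under
$Y^n\to\Phi(Y)\xrightarrow{g}\T^n$. Since $Y$ is connected and this map is
$G$-invariant, $w_i$ depends only on the block $B$ of $i$. Denote it by $w_B$. The
first elements of the blocks correspond to distinct coordinate circles of $T$, each
a copy of $C_1$. So the classes $w_B$ are linearly independent.

Now let $u\sim v$ in $K^n$, where $K$ is any set, and let $\kappa\in K$. For
$y\in C_1$, let $\varphi_y:K\to Y$ send $\kappa$ to $y$ and all other points to a
base point. The loops $y\mapsto\varphi_y^n(u)$ and $y\mapsto\varphi_y^n(v)$ project
to the same loop in $\Phi(Y)$. Hence
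\[
\sum_{i:\,u_i=\kappa}w_i=\sum_{i:\,v_i=\kappa}w_i .
\]
By independence, $\kappa$ occurs equally often in $u$ and in $v$ within each block.
This holds for every $\kappa$, so $v\in Ru$.
\end{proof}

\section{Closed manifolds in symmetric products of graphs}

Section 3A shows that only the torus attains the bound of Theorem 1.2 in the
symmetric product of a graph. In section 3B we list the closed surfaces that occur
for $n=2$. Points of $SP^n(\Gamma)$ are written as sums $y_1+\dots+y_n$.

\sect{3A}{The case of equality}

The proof below compares the number of cubes in a manifold with the volume of a
torus. This use of the Cauchy--Binet formula is modelled on the volume form of the
matrix-tree theorem due to An, Baker, G.~Kuperberg and Shokrieh \cite{A-B-K-S}.

\begin{stmt}{Theorem 3A.1}
Let $\Gamma$ be a graph and let $M\subset SP^n(\Gamma)$ be a closed $n$-manifold
with $\rank H^1(M)=n$. Then $M$ is homeomorphic to $\T^n$.
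\end{stmt}

\begin{proof}
\emph{Cubes.} We may assume that $\Gamma$ is connected. Triangulate it so that each
circle has more than $n$ edges, and orient the edges. Any $n$ edges then form a
forest. So the set $e_1+\dots+e_n$ is a copy of the product of the simplices
$SP^{k}(e)$, where $e$ runs over the distinct edges in the list and $k$ is the
multiplicity of $e$. These products and their faces make $SP^n(\Gamma)$ a regular
cell complex.

By invariance of domain, $M$ is a union of $n$-cells, and each $(n-1)$-cell of $M$
is a face of exactly two of them (cf.\ \cite[Theorem 5A.9]{K-K-S1}). A cell with a
repeated edge has a face on which two points collide inside that edge, and this face
lies in no other $n$-cell. Hence $M$ is a union of cubes $e_1+\dots+e_n$ with
distinct edges. Let $\nu$ be the number of these cubes.

\emph{Hyperplanes.} For an edge $e$, consider the set of points of $M$ having the
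midpoint of $e$ as a summand. Call its components \emph{hyperplanes with label $e$}.
A hyperplane $h$ defines a cellular $1$-cochain, also denoted $h$. It takes the
value $1$ on the $1$-cells that meet $h$, oriented as $e$, and $0$ on the others.
Opposite sides of a square meet the same hyperplane, so $h$ is a cocycle. Let $[h]$
be its class in $H^1(M)\cong\Z^n$.

Let $Q=e_1+\dots+e_n$ be a cube of $M$, and let $h_i$ be the hyperplane with label
$e_i$ that meets $Q$. Fix $i$, and consider the edges $e$ such that
$e+\sum_{j\ne i}e_j\subset M$. Each vertex lies on none or exactly two of them, so
they form disjoint circles. No $e_j$ with $j\neq i$ is among them. Let the $i$th
summand run around the circle containing $e_i$, while for $j\ne i$ the $j$th summand
stays at an endpoint of $e_j$. We obtain a loop $\lambda_i$ in $M$ with
\[
h_j(\lambda_i)=\delta_{ij}.\tag{3}
\]
Since $H^1(M)\cong\Z^n$, it follows that $[h_1],\dots,[h_n]$ is a basis of $H^1(M)$.

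\emph{A map to a torus.} Regard the classes $[h]$ as column vectors, and put
$A=\sum_h[h][h]^{\mathsf T}$, the sum being over all hyperplanes. By the
Cauchy--Binet formula, $\det A$ is the sum of the numbers
$\det([h_1],\dots,[h_n])^2$ over all sets of $n$ hyperplanes. Different cubes have
different sets of labels, and each contributes $1$. Therefore
\[
\det A\ge\nu>0.\tag{4}
\]

Integrate the $\R^n$-valued cocycle $\sum_h h\cdot[h]$ along edge paths in the
universal cover $\widetilde M$, and extend affinely over the cubes. This gives a map
$\Psi:\widetilde M\to\R^n$. It sends each lift of $Q$ onto a parallelepiped with
sides $[h_1],\dots,[h_n]$, which has volume $1$. Identify $H_1(M)$ modulo torsion
with $\Z^n$ by the dual basis. The period of the cocycle on a class $\gamma$ is then
$A\gamma$. So $\Psi$ induces a map $\psi:M\to\R^n/A\Z^n$ into a torus of volume
$\det A$.

Let $Q=e_1+e_2+\dots+e_n$ and $Q'=e_1'+e_2+\dots+e_n$ share the face
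$u+e_2+\dots+e_n$. They have the same hyperplanes $h_2,\dots,h_n$ and, up to
direction, the same loop $\lambda_1$. View $\lambda_1$ as a linear functional on
$\R^n=H^1(M;\R)$. By (3), $\lambda_1\circ\Psi$ is constant on a lift of the common
face. The loop arrives at $u$ along one of $e_1,e_1'$ and leaves along the other.
So $\lambda_1\circ\Psi$ increases from this face into one of the two adjacent lifted
cubes and decreases into the other. Their images lie on opposite sides of the image
of the face.

It follows that $M$ can be oriented so that $\psi$ preserves the orientation of every
cube. Comparing volumes gives $\deg\psi\cdot\det A=\nu$. By (4), $\deg\psi=1$.

The map $\psi$ has finite fibres. Its local degree at a point $x$ is the number of
preimages near $x$ of any generic point sufficiently close to $\psi(x)$. This number
is positive, because $x$ lies in a cube. The local degrees over each fibre add up to
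$1$. Hence $\psi$ is bijective, and so it is a homeomorphism.
\end{proof}

\sect{3B}{Surfaces in the second symmetric product of a graph}

\begin{stmt}{Theorem 3B.1}
A closed surface embeds in $SP^2(\Gamma)$ for some graph $\Gamma$ if and only if it
is none of $\Sb^2$, $N_1$, $N_2$, $N_3$.
\end{stmt}

\begin{proof}
We have $\rank H^1(N_g)=g-1$. So Theorem 1.2 excludes $\Sb^2$, $N_1$ and $N_2$, and
Theorem 3A.1 excludes $N_3$. The other orientable surfaces, and the surfaces $N_g$
with $g\ge6$, embed in products of two graphs by \cite{Ku} and \cite{C}. Hence they
embed in symmetric products of graphs \cite[Theorem 6G.1]{K-K-S1}. Two surfaces
remain.

Let $\Gamma$ be the complete graph $K_4$. Let $M$ be the union of the $12$ squares
$e+e'$, where $e\ne e'$ have a common vertex. It contains all $24$ edges $u+e$, each
in exactly two squares, and all $10$ vertices $u+v$. The link of $u+u$ is a triangle,
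and the link of $u+v$ with $u\ne v$ is a hexagon. So $M$ is a closed surface with
$\chi(M)=-2$. If $C\subset K_4$ is a triangle, then $M$ contains a neighbourhood of
the circle of antipodal pairs in the M\"obius band $SP^2(C)$. Hence $M$ is
non-orientable, and $M\approx N_4$.

The last example is a known configuration space; see Abrams \cite{Ab}. Let
$\Gamma=K_{3,3}$, and let $M$ be the union of the $18$ squares $e+e'$ with
$e\cap e'=\emptyset$. It has $36$ edges and $15$ vertices. The link of $u+v$ is a
quadrilateral if $u,v$ are adjacent, and a hexagon otherwise. So $M$ is a closed
surface with $\chi(M)=-3$, and $M\approx N_5$.
\end{proof}

\begin{note}
Let $\Gamma$ be the disjoint union of $K_4$ and $n-2$ circles. Then $SP^n(\Gamma)$
contains $N_4\times\T^{n-2}$, whose first cohomology has rank $n+1$. This completes
the proof of Theorem 1.6.
\end{note}

\section{Embedding polyhedra into hyperspaces of graphs}

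The main task of this chapter is to construct an $n$-sphere in $F_n(\Gamma)$ that
meets the hyperspace of $n$ disjoint arcs exactly in the product of these arcs.
Section 4A states this condition and a second one needed for the induction. Both are
verified for $n=3$ in section 4B, by gluing copies of Bott's sphere. Section 4C passes
from $n$ to $n+1$. In section 4D the spheres are used to embed arbitrary polyhedra.

\sect{4A}{Sums of spheres in a hyperspace}

Order the vertices of a triangulated graph $\Gamma$. The quotient map
$\Gamma^n\to F_n(\Gamma)$ identifies certain simplices of the product triangulation
by linear homeomorphisms (see \cite[\S3]{Ka-S}). Thus $F_n(\Gamma)$ is a polyhedron,
and its PL structure is the only one making the quotient map PL. All arcs, circles
and subgraphs below are subpolyhedra.

For subgraphs $\Gamma'$ and $\Gamma''$ we have
$F_n(\Gamma')\cap F_n(\Gamma'')=F_n(\Gamma'\cap\Gamma'')$. If they are disjoint, then
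taking unions embeds $F_k(\Gamma')\times F_l(\Gamma'')$ piecewise linearly in
$F_{k+l}(\Gamma)$. We identify such products with their images. For instance, disjoint
arcs $J_1,\dots,J_n$ give a cube $J_1\times\dots\times J_n\subset F_n(\Gamma)$.

We use three facts of PL topology.
\begin{itemize}
\item The closed complement of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball
\cite[Chapter 3]{R-S}.
\item Two PL $n$-balls that meet in a PL $(n-1)$-ball lying in both boundaries have a
PL $n$-ball as their union \cite[Chapter 3]{R-S}.
\item A polyhedron homeomorphic to the $3$-ball or the $3$-sphere is a PL ball or a PL
sphere \cite{Mo}.
\end{itemize}
By the first fact, if two PL $n$-spheres $S,S'$ intersect in a PL $n$-ball $B$, then
their \emph{sum}
\[
S+S'=(S\cup S')\setminus\mathring B
\]
is a PL $n$-sphere. Kuperberg and Cauty used connected sums of this kind to build
surfaces in products of graphs (see \cite[section 6D]{K-K-S1}).

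We shall prove the following two statements for all $n\ge3$.

\begin{itemize}
\item[$(\mathrm A_n)$] There are a graph $\Gamma$, a PL $n$-sphere
$S\subset F_n(\Gamma)$ and disjoint arcs $J_1,\dots,J_n\subset\Gamma$ such that
$S\cap F_n(J_1\cup\dots\cup J_n)=J_1\times\dots\times J_n$.
\smallskip
\item[$(\mathrm B_n)$] There are a graph $\Gamma$, a PL $n$-sphere
$S\subset F_n(\Gamma)$, a circle $C$ and arcs $I_1,\dots,I_{n-1}$ in $\Gamma$ with the
following properties. The circle and the arcs are pairwise disjoint, and
$C\times I_1\times\dots\times I_{n-1}\subset S$. Every member of $S$ contained in
$C\cup I_1\cup\dots\cup I_{n-1}$ meets each of $I_2,\dots,I_{n-1}$.
\end{itemize}

\begin{stmt}{Lemma 4A.1}
Assume $(\mathrm A_n)$. Let $Q\subset F_n(\Gamma)$ be the product of $n$ disjoint arcs
in a graph $\Gamma$. Then there are a graph $\Gamma'\supset\Gamma$ and a PL $n$-sphere
$\Sigma\subset F_n(\Gamma')$ with $\Sigma\cap F_n(\Gamma)=Q$. In addition, there are
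disjoint arcs $J_1,\dots,J_n\subset\Gamma'\setminus\Gamma$ with
$\Sigma\cap F_n(J_1\cup\dots\cup J_n)=J_1\times\dots\times J_n$.
\end{stmt}

\begin{proof}
Take a graph as in $(\mathrm A_n)$, disjoint from $\Gamma$, and let $\Sigma$ be its
sphere. The equality in $(\mathrm A_n)$ persists when the arcs are replaced by subarcs.
Choose two disjoint subarcs in each of the $n$ arcs. Glue the graph to $\Gamma$ by
identifying the first subarcs with the factors of $Q$, and call the second subarcs
$J_1,\dots,J_n$.
\end{proof}

\sect{4B}{Spheres of dimension three}

In this section $F$ means $F_3$. By Bott's theorem, $F(K)$ is a $3$-sphere for each
circle $K$. Borsuk and Ulam \cite{B-U} showed that $F(\alpha)$ is a $3$-ball for each
arc $\alpha$. We need two more families of balls.

\begin{stmt}{Lemma 4B.1}
Let $\alpha=[0,1]$ and $m=[s,t]$, where $0\le s<t\le1$.
\begin{itemize}
\item[(a)] The set $E(\alpha,m)=\{A\in F(\alpha):\min A\le t,\ \max A\ge s\}$ is a
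$3$-ball. Its boundary consists of the members with $\min A\in\{0,t\}$ or
$\max A\in\{s,1\}$. In particular, $F(\alpha)$ is a ball with interior
$F(\mathring\alpha)$.
\item[(b)] If $0<s<t<1$, then
$B(\alpha,m)=\{A\in F(\alpha):A\cap m\ne\emptyset\}$ is a $3$-ball.
\end{itemize}
\end{stmt}

\begin{proof}
(a) Send $\{x,y,z\}$, where $x\le y\le z$, to
\[
\Bigl(x+z,\ (z-x)\exp\bigl(2\pi i\,\tfrac{y-x}{z-x}\bigr)\Bigr)\in\R\times\mathbb C,
\]
with second coordinate $0$ if $x=z$. This is a well-defined embedding of $F(\alpha)$.
It takes $E=E(\alpha,m)$ onto the solid obtained by rotating the convex polygon
$\{0\le x\le z\le1,\ x\le t,\ z\ge s\}$ about its side on the line $x=z$. This solid is
a ball, and the other sides of the polygon sweep out its boundary.

(b) Put $l=[0,s]$ and $l'=[t,1]$. The set
$\Omega=(F_2(l)\times l')\cup(l\times F_2(l'))$ consists of two triangular prisms with
the common face $l\times l'$. So $\Omega$ is a ball in $E$.

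By (a), $\Omega\cap\partial E=\Omega_0\cup\Omega_1$, where $\Omega_j$ is the set of
members of $\Omega$ containing the point $j$. Each $\Omega_j$ is a disc, made of a
rectangle and a triangle with a common side. The two discs meet in
$\{\{0,y,1\}:y\in l\cup l'\}$, which is an arc in the boundary of each. Thus
$\Omega\cap\partial E$ is a disc.

Complete $E$ to a $3$-sphere by a ball $E'$. Then $E'\cup\Omega$ is a ball, and hence so
is the closure of $E\setminus\Omega$. The set $E\setminus\Omega$ lies in $B(\alpha,m)$,
and it contains all members of $F(\alpha)$ that meet $\mathring m$. So its closure is
$B(\alpha,m)$.
\end{proof}

\begin{stmt}{Lemma 4B.2}
Statement $(\mathrm A_3)$ holds.
\end{stmt}

\begin{proof}
Cover a circle $K$ by arcs $\alpha_1,\alpha_2,\alpha_3$ whose pairwise intersections are
three disjoint arcs $\beta_1,\beta_2,\beta_3$. Complete each $\alpha_i$ to a circle $K_i$
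by attaching a new edge. We add the spheres $F(K_i)$ to $F(K)$ one at a time.

First, $F(K)\cap F(K_1)=F(\alpha_1)$ is a ball. So $S_1=F(K)+F(K_1)$ is a sphere, and
$S_1\cap F(K)=F(K)\setminus F(\mathring\alpha_1)$. Next,
\[
S_1\cap F(K_2)=F(\alpha_2)\setminus F(\mathring\alpha_1)
=E(\alpha_2,\ \alpha_2\setminus\mathring\alpha_1)
\]
is a ball with interior $F(\mathring\alpha_2)\setminus F(\alpha_1)$. So
$S_2=S_1+F(K_2)$ is a sphere. Since $\alpha_1\cap\alpha_2\cap\alpha_3=\emptyset$, we get
\[
S_2\cap F(K_3)=F(\alpha_3)\setminus\bigl(F(\mathring\alpha_1)\cup F(\mathring\alpha_2)\bigr)
=E\bigl(\alpha_3,\ \alpha_3\setminus(\mathring\alpha_1\cup\mathring\alpha_2)\bigr).
\]
This is again a ball, so $S_3=S_2+F(K_3)$ is a sphere.

Let $A\in F(\mathring\beta_1\cup\mathring\beta_2\cup\mathring\beta_3)$. It contains no
endpoint of any $\alpha_i$, so by Lemma 4B.1(a) it lies on the boundary of none of the
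three balls. Hence $A\in S_3$ if and only if $A$ is contained in an odd number of the sets
$K,\alpha_1,\alpha_2,\alpha_3$. This number is $3$, $2$ or $1$ according as $A$ meets one,
two or three of the arcs $\beta_j$.

Choose arcs $\gamma_j\subset\mathring\beta_j$ and $J_j\subset\mathring\gamma_j$. The balls
$F(\gamma_j)$ are disjoint and lie in $S_3$. Complete each $\gamma_j$ to a circle $K_j'$
by a new edge, and put
\[
S=S_3+F(K_1')+F(K_2')+F(K_3').
\]
Within $F(K)$, this only removes the sets $F(\mathring\gamma_j)$ from $S_3$. So a member
of $F(J_1\cup J_2\cup J_3)$ belongs to $S$ exactly when it meets all three arcs.
\end{proof}

\begin{stmt}{Lemma 4B.3}
Statement $(\mathrm B_3)$ holds.
\end{stmt}

\begin{proof}
Let $a,b_1,b_2$ be the three arcs of a $\theta$-curve, with common endpoints $u,v$. Choose
an arc $m\subset\mathring a$, and join its endpoints by two new edges $d_1,d_2$. For $k=1,2$
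let $\alpha_k$ be the arc $(a\cup b_k)\setminus\mathring m$. The circles $a\cup b_k$ and
$\alpha_k\cup d_k$ meet in $\alpha_k$, so we have a sphere
\[
S_k=F(a\cup b_k)+F(\alpha_k\cup d_k).
\]
It consists of the members of $F(a\cup b_k)$ that meet $m$ and the members of
$F(\alpha_k\cup d_k)$ that meet $d_k$. As $d_k\cap a\subset m$, we have
$S_k\cap F(a)=B(a,m)$. The graphs $a\cup b_1\cup d_1$ and $a\cup b_2\cup d_2$ meet in $a$.
Hence $S_1\cap S_2=B(a,m)$, and $S=S_1+S_2$ is a sphere by Lemma 4B.1(b).

Put $C=b_1\cup b_2$, and choose arcs $I_1\subset\mathring a\setminus m$ and
$I_2\subset\mathring m$. A member of $C\times I_1\times I_2$ meets $m$ and lies in one of
the circles $a\cup b_k$, so it belongs to $S_1\cup S_2$. It is not in $F(\mathring a)$,
which contains the interior of $B(a,m)$. Thus $C\times I_1\times I_2\subset S$. Finally,
every member of $S$ meets $m\cup d_1\cup d_2$. If it lies in $C\cup I_1\cup I_2$, it must
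therefore meet $I_2$.
\end{proof}

\sect{4C}{Raising the dimension}

We shall place two copies of $\Sb^n\times\Sb^1$ in $F_{n+1}$ of a graph so that they meet
in a handlebody of genus two. The circle factor of each copy will be contractible in the
other. Removing the interior of the handlebody from their union will leave a sphere.

\begin{stmt}{Theorem 4C.1}
Statements $(\mathrm A_n)$ and $(\mathrm B_n)$ hold for every $n\ge3$.
\end{stmt}

\begin{proof}
The case $n=3$ is section 4B. Assume both statements for some $n\ge3$.

\emph{Step 1: two $n$-spheres.} Take two disjoint copies of the data in $(\mathrm B_n)$,
with circles $C_1$ and $C_2$. In the second copy interchange the names of $I_1$ and $I_2$;
this is possible because $n\ge3$. Identify every arc $I_j$ with $[-3,3]$. Divide $C_k$ into
two arcs $e_k,e_k'$ with common endpoints. The sphere of the $k$th copy contains the cube
$Q_k$, where
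\[
Q_1=e_1'\times[-1,3]\times[-3,3]^{n-2},\qquad
Q_2=e_2'\times[-3,1]\times[-3,3]^{n-2}.
\]
Apply Lemma 4A.1 to $Q_k$. It gives a larger graph $\Gamma_k$ and a sphere $\Sigma_k$ that
meets the sphere of the $k$th copy exactly in $Q_k$. Let $S_k\subset F_n(\Gamma_k)$ be the
sum of these two spheres.

Put $I_j'=[-2,2]\subset I_j$ and $I'=I_1'\cup\dots\cup I_{n-1}'$. Let
\[
L=I_1'\times\dots\times I_{n-1}',\qquad
L_1=\{t\in L:t_1\le-1\},\qquad L_2=\{t\in L:t_1\ge1\}.
\]
Inside the hyperspace of the original graph, passing to $S_k$ only removes $\mathring Q_k$.
Therefore
\[
S_k\cap(C_k\times L)=(e_k\times L)\cup(C_k\times L_k).\tag{5}
\]
For the same reason, $(\mathrm B_n)$ gives:
\begin{itemize}
\item[(6)] a member of $S_1$ contained in $C_1\cup I'$ meets each of $I_2',\dots,I_{n-1}'$,
and a member of $S_2$ contained in $C_2\cup I'$ meets $I_1'$.
\end{itemize}

\emph{Step 2: two products and their intersection.} Form a graph $\Gamma$ by gluing
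$\Gamma_1$ to $\Gamma_2$ along the arcs $I_j'$, so that $\Gamma_1\cap\Gamma_2=I'$. Then
$C_2$ misses $\Gamma_1$ and $C_1$ misses $\Gamma_2$. So $F_{n+1}(\Gamma)$ contains the
closed PL manifolds
\[
M_1=S_1\times C_2,\qquad M_2=C_1\times S_2.
\]
A member of $Z=M_1\cap M_2$ has the form $A_1\cup\{y\}=\{x\}\cup A_2$, with $A_k\in S_k$,
$x\in C_1$ and $y\in C_2$. Then $x\in A_1$ and $y\in A_2$, and the set
$A_1\setminus\{x\}=A_2\setminus\{y\}$ lies in $I'$. It has at most $n-1$ points, and by (6)
it meets all the $n-1$ arcs $I_j'$. Hence it is an element $t$ of $L$.

By (5), a triple $(x,t,y)\in C_1\times L\times C_2$ lies in $M_1$ exactly when $x\in e_1$ or
$t\in L_1$. It lies in $M_2$ exactly when $y\in e_2$ or $t\in L_2$. Since
$L_1\cap L_2=\emptyset$, we get
\[
Z=(e_1\times L\times e_2)\cup(e_1'\times L_1\times e_2)\cup(e_1\times L_2\times e_2').\tag{7}
\]
This is an $(n+1)$-cube with two disjoint $1$-handles, so it is a compact PL
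$(n+1)$-manifold. Define
\[
M=(M_1\cup M_2)\setminus\mathring Z\subset F_{n+1}(\Gamma).
\]

\emph{Step 3: $M$ is a sphere.} Let $D_k$ be an abstract PL $(n+1)$-ball with boundary
$S_k$. The manifolds $D_1\times C_2$ and $C_1\times D_2$ have boundaries $M_1$ and $M_2$.
Glue them along $Z$. The result is a PL $(n+2)$-manifold $W$ with $\partial W=M$. It is the
union of four balls with disjoint interiors,
\[
D_1\times e_2,\qquad e_1\times D_2,\qquad D_1\times e_2',\qquad e_1'\times D_2.
\]
By (7), the second, third and fourth of these meet the union of their predecessors in
\begin{gather*}
e_1\times L\times e_2,\\
(D_1\times\partial e_2')\cup\bigl((e_1\times L_2)\times e_2'\bigr),\\
(\partial e_1'\times D_2)\cup\bigl(e_1'\times(L_1\times e_2)\bigr),
\end{gather*}
respectively. The first of these sets is an $(n+1)$-cube. The second consists of two copies
of $D_1$ joined by the cylinder over the $n$-ball $e_1\times L_2\subset\partial D_1$, so it
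is a PL $(n+1)$-ball. The same applies to the third. Each set lies in the boundaries of both
pieces being joined, since they are submanifolds of $W$ of full dimension with disjoint
interiors. Thus the successive unions are PL balls. In particular $W$ is a PL ball, and $M$
is a PL $(n+1)$-sphere.

\emph{Step 4: the two statements for $M$.} Let $J_1,\dots,J_n\subset\Gamma_1$ be the arcs
that Lemma 4A.1 supplies with $\Sigma_1$, and let $J$ be their union. The set $J$ misses the
original graph of the first copy. Every member of $M_2$ contains a point of $C_1$, so none
lies in $J\cup C_2$. A member $A\cup\{y\}$ of $M_1$ lies in $J\cup C_2$ if and only if
$A\subset J$. Moreover, $S_1\cap F_n(J)=\Sigma_1\cap F_n(J)=J_1\times\dots\times J_n$. Hence
\[
M\cap F_{n+1}(J\cup C_2)=J_1\times\dots\times J_n\times C_2.
\]
This proves $(\mathrm B_{n+1})$. Replacing $C_2$ by an arc in it gives $(\mathrm A_{n+1})$.
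\end{proof}

\sect{4D}{The embedding theorem}

The next lemma combines two known constructions. The first turns boundaries of simplices
into boundaries of cross-polytopes; it is the diamond operation of Izmestiev, Klee and Novik
\cite{I-K-N}. The second embeds a join of finite sets in a product of trees, as in
\cite[section 5E]{K-K-S1} and \cite{M-Z}.

\begin{stmt}{Lemma 4D.1}
Let $K=V_0*\dots*V_n$, $n\ge1$, be a join of non-empty finite sets. There are trees
$T_1,\dots,T_n$ and an embedding $h$ of the skeleton $K^{(n-1)}$ in
$T_1\times\dots\times T_n$ with the following property. For every $n$-simplex $\sigma$ of $K$
we have $h(\partial\sigma)=\partial Q_\sigma$, where $Q_\sigma$ is a product of arcs, one in
each tree.
\end{stmt}

\begin{proof}
We first embed $K^{(n-1)}$ in a join $W_1*\dots*W_n$ of finite sets so that each
$\partial\sigma$ goes onto a join $U_1*\dots*U_n$ of two-point sets $U_i\subset W_i$. For
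$n=1$ take $W_1=V_0\sqcup V_1$. For $n>1$ put $K'=V_1*\dots*V_n$, so that
\[
K^{(n-1)}=\bigl(V_0*(K')^{(n-2)}\bigr)\cup K'.
\]
Write each $(n-1)$-simplex $\tau$ of $K'$ as the cone $b_\tau*\partial\tau$ from its
barycentre. This embeds $K^{(n-1)}$ in $W_1*(K')^{(n-2)}$, where $W_1$ consists of $V_0$ and
all the points $b_\tau$. For $v\in V_0$, the boundary of $v*\tau$ goes onto
$\{v,b_\tau\}*\partial\tau$. Now apply the inductive hypothesis to $K'$.

Let $T_i$ be the cone over $W_i$. Write its points as $\theta w$, with $w\in W_i$ and
$0\le\theta\le1$, the vertex being at $\theta=0$. The map
\[
t_1w_1+\dots+t_nw_n\ \longmapsto\ \Bigl(\frac{t_1}{t}\,w_1,\dots,\frac{t_n}{t}\,w_n\Bigr),
\qquad t=\max_i t_i,
\]
embeds $W_1*\dots*W_n$ in $T_1\times\dots\times T_n$. It takes $U_1*\dots*U_n$ onto the
boundary of the product of the cones over the sets $U_i$, and these cones are arcs.
\end{proof}

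\begin{stmt}{Theorem 4D.2}
Let $n\ge3$, and let $P$ be a polyhedron with $\dim P\le n$. Then $P$ embeds in
$F_n(\Gamma)$ for some connected graph $\Gamma$.
\end{stmt}

\begin{proof}
Triangulate $P$, and let $V_i$ be a non-empty finite set containing the barycentres of the
$i$-simplices. The barycentric subdivision of $P$ is a subcomplex of $K=V_0*\dots*V_n$. So it
is enough to embed $K$.

Let $\Gamma_0$ be the disjoint union of the trees from Lemma 4D.1. Then $h$ embeds
$K^{(n-1)}$ in $F_n(\Gamma_0)$. We extend $h$ over the $n$-simplices one at a time. Suppose
that the part embedded so far lies in $F_n(\Gamma)$, where $\Gamma\supset\Gamma_0$, and let
$\sigma$ be the next simplex. By Theorem 4C.1 and Lemma 4A.1, there are a graph
$\Gamma'\supset\Gamma$ and a PL $n$-sphere $\Sigma\subset F_n(\Gamma')$ with
$\Sigma\cap F_n(\Gamma)=Q_\sigma$. Then $D=\Sigma\setminus\mathring Q_\sigma$ is an $n$-ball,
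and
\[
D\cap F_n(\Gamma)=\partial D=h(\partial\sigma).
\]
Extend $h|\partial\sigma$ conically to a homeomorphism $\sigma\to D$. The extended map is
still injective, because $\mathring D$ misses $F_n(\Gamma)$. After finitely many steps all of
$K$ is embedded. Finally, add edges to make the graph connected.
\end{proof}

\begin{stmt}{Corollary 4D.3}
A closed $n$-manifold embeds in $F_n(\Gamma)$ for some graph $\Gamma$ if and only if it is
triangulable and is none of $\Sb^2$, $N_1$, $N_2$, $N_3$.
\end{stmt}

\begin{proof}
A closed $n$-manifold in an $n$-dimensional polyhedron is a subcomplex of any triangulation
\cite[Theorem 5A.9]{K-K-S1}. So triangulability is necessary. The case $n=1$ is trivial, the
case $n=2$ is Theorem 3B.1, and the case $n\ge3$ follows from Theorem 4D.2.
\end{proof}

\begin{note}
Theorem 4D.2 does not extend to all $n$-dimensional compacta, even if arbitrary curves are
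allowed. Let $X$ be the $n$-dimensional universal Menger compactum, and suppose that
$X\subset F_n(Y)$ for a curve $Y$. Let $k\le n$ be the largest cardinality of a member of $X$.
A member with $k$ points has a neighbourhood in $X$ that embeds in $Y^k$. But every non-empty
open subset of $X$ contains an $n$-sphere. This contradicts Theorem 1.1.
\end{note}

\end{document}
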